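\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SQC}{\mathcal{SQC}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Intrinsic criteria for similarity to contraction semigroups]{Similarity to contraction semigroups: intrinsic criteria, Lyapunov functions, and trace class perturbations}
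\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give three characterizations of Hilbert space $C_0$-semigroups similar to contraction semigroups, each of which determines the similarity constant exactly: a Lumer--Phillips type inequality for the generator, an estimate for scalar Volterra kernels, and the existence of a non-quadratic Lyapunov function with Levi form bounded above and below. As a consequence, every contraction on a $2$-uniformly smooth and $2$-uniformly convex Banach space is similar to a Hilbert space contraction. We show that two separate norms, one smooth and one convex, do not suffice. We also prove that similarity to a quasi-contraction semigroup is preserved by perturbations tending to zero in trace norm, at any rate, and that this fails in every larger Schatten class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

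\subsection{Background and motivation}
Let $\cT=(T(t))_{t\ge0}$ be a $C_0$-semigroup on a complex Hilbert space $H$. The Lumer--Phillips theorem decides from the generator whether $\cT$ is contractive. It is much harder to decide whether $\cT$ becomes contractive in some equivalent Hilbertian norm. Following \cite{OT}, we write $\SC(H)$ for the class of semigroups with this property. We write $\SQC(H)$ for the class of $\cT$ such that $e_{-\lambda}\cT=(e^{-\lambda t}T(t))_{t\ge0}$ is in $\SC(H)$ for some $\lambda\in\RR$.

For a single operator, neither power boundedness \cite{Fog} nor polynomial boundedness \cite{Pi97} implies similarity to a contraction. The correct condition, found by Paulsen \cite{Pau}, involves matrix polynomials of all sizes. Useful sufficient conditions are compactness together with power boundedness \cite{SzN}, spectral radius less than one \cite{Rota}, and Holbrook's quadratic nearness to a contraction \cite{Hol}.

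For semigroups much less survives. After the examples of Packel \cite{Pac} and Chernoff \cite{Che}, Le Merdy \cite{LM00} found a compact, holomorphic and exponentially stable semigroup outside $\SC(H)$. Nilpotent examples appear in \cite{OT2}. Bounded holomorphic semigroups in $\SC(H)$ are described by their $H^\infty$-calculus \cite{LM98}, but that description does not extend to the general case.

Oliva-Maza and Tomilov \cite[Theorem 1.4]{OT} proved that $\cT\in\SC(H)$ exactly when $\cT\in\SQC(H)$ and some $T(\tau)$, $\tau>0$, is similar to a contraction. They also identified $\SQC(H)$ with the class of semigroups which are exactly observable in finite time by some admissible output \cite[Section 8.3]{OT}. Their work leaves two basic questions.

First, how can membership in these classes be read off from the semigroup or its generator? The criteria of \cite{OT} require finding a dilation, an output operator, or a family of similarities. The exception is a version of Paulsen's theorem, for which no application is found there \cite[Section 9.3]{OT}.

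Second, what kind of nearness to a contraction semigroup for small times forces $\cT\in\SQC(H)$? The condition in \cite[Proposition 9.1]{OT} requires the rate $O(t)$.

We answer the first question, and give an answer to the second which is sharp in the Schatten scale.

\subsection{Main results and ideas}
Let $\cC(\cT)$ be the similarity constant of $\cT$. It is the least $K$ such that $\cT$ is contractive in a Hilbertian norm $|\cdot|$ with $\|h\|\le|h|\le K\|h\|$. We denote by $\|\cdot\|_p$ the Schatten norms, and put $f\otimes h=\langle\cdot,h\rangle f$.

\begin{theorem}\label{main}
Let $\cT$ be a $C_0$-semigroup on $H$ with generator $E$, and let $K\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cT\in\SC(H)$ and $\cC(\cT)\le K$.
\item[(ii)] There is a continuous function $V:H\to[0,\infty)$ such that $V(T(t)h)\le V(h)$ for all $t\ge0$ and $h\in H$, and
\begin{equation}\label{levi}
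\|f\|^2\le\frac1{2\pi}\int_0^{2\pi}V(h+e^{i\theta}f)\,d\theta-V(h)\le K^2\|f\|^2,\qquad f,h\in H.
\end{equation}
\item[(iii)] For all $n\geq1$ and $h_1,\dots,h_n\in\dom(E)$,
\begin{equation}\label{LP}
2\re\sum_{j=1}^n\langle Eh_j,h_j\rangle\le\frac{K^2-1}{K^2+1}\,\Big\|\sum_{j=1}^n(Eh_j\otimes h_j+h_j\otimes Eh_j)\Big\|_1 .
\end{equation}
\item[(iv)] For every continuous scalar function $k$ with compact support in $\{(t,s):0<s<t\}$, the operators
\[
\mathcal I_ku(t)=\int_0^tk(t,s)u(s)\,ds,\qquad \mathcal I_k^{\cT}f(t)=\int_0^tk(t,s)T(t-s)f(s)\,ds,
\]
on $L^2(\RR_+)$ and $L^2(\RR_+,H)$ respectively, satisfy $\|\mathcal I^{\cT}_k\|\le K\|\mathcal I_k\|$.
\end{enumerate}
\end{theorem}

Condition (iii) involves only the generator. For $K=1$ it is dissipativity, while with the factor $1$ on the right it holds for every operator. Condition (iv) is a scalar substitute for Paulsen's criterion. Convolution kernels correspond to polynomial boundedness, which is insufficient, and the theorem says that time-dependent kernels repair this.

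The principal implication is (ii)$\implies$(i). It turns a Lyapunov function, which need not be convex, homogeneous or twice differentiable, into a quadratic one with no loss in the constants. Its proof also applies to Banach spaces. Recall that a norm is both $2$-uniformly convex and $2$-uniformly smooth when
\begin{equation}\label{reg}
\alpha\|y\|^2\le\tfrac12\big(\|x+y\|^2+\|x-y\|^2\big)-\|x\|^2\le\beta\|y\|^2
\end{equation}
for some $\alpha,\beta>0$ and all $x,y$. The left inequality expresses convexity and the right one smoothness \cite{BCL}.

\begin{theorem}\label{kwapien}
Let $X$ be a complex Banach space satisfying \eqref{reg}. Every contraction $T$ on $X$, and every one-parameter contraction semigroup on $X$, is contractive in some Hilbertian norm with $\|x\|\le|x|\le\sqrt{\beta/\alpha}\,\|x\|$. In particular,
\[
\|p(T)\|\le\sqrt{\beta/\alpha}\,\sup_{|z|\le1}|p(z)|
\]
for every polynomial $p$.
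\end{theorem}

That $X$ is isomorphic to a Hilbert space follows from Kwapie\'n's theorem \cite{Kw}; see also \cite{BW}. The new point is that the Hilbertian norm can be adapted to any given contraction. By a theorem of Foia\c s \cite{Foi}, von Neumann's inequality with constant $1$ characterizes Hilbert spaces. Theorem \ref{kwapien} shows that it persists, with a constant, under every sufficiently regular change of norm.

Our last positive result concerns nearness. It needs no rate of convergence.

\begin{theorem}\label{trace}
Let $\cS$ and $\cT$ be $C_0$-semigroups on $H$, and let $c=192\pi$.
\begin{enumerate}
\item[(i)] If $\cS\in\SQC(H)$ and $\|T(t)-S(t)\|_1\to0$ as $t\to0$, then $\cT\in\SQC(H)$.
\item[(ii)] If $\cS$ is contractive and $\kappa=\sup_t\|T(t)-S(t)\|_1<1/c$, then $\cC(\cT)\le(1-c\kappa)^{-1}$.
\item[(iii)] If $T(t)=\begin{pmatrix}S_1(t)&D(t)\\0&S_2(t)\end{pmatrix}$ on $H=H_1\oplus H_2$, with $\cS_i\in\SC(H_i)$ and $\sup_t\|D(t)\|_1<\infty$, then $\cT\in\SC(H)$.
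\end{enumerate}
\end{theorem}

If $\cT$ in (i) is also bounded and eventually compact, then $\cT\in\SC(H)$ by \cite{SzN} and \cite[Theorem 1.4]{OT}. So Sz.-Nagy's compactness theorem does hold for semigroups which are close to $\SQC(H)$ in trace norm near the origin.

All three theorems rest on a duality principle, Proposition \ref{duality}. It says that an obstruction to similarity is a finite sequence of covariances which gains much more than it is fed. Integrating a Lyapunov function against the corresponding Gaussian measures excludes such sequences. Theorem \ref{trace} needs two further tools: a Hardy inequality for operator matrices, and a bisection of time at adaptively chosen medians.

The duality has classical antecedents. For a single time it is the Hilbertian factorization criterion of \cite{LP}. On Hilbert spaces it is Paulsen's theorem for triangular matrix algebras, cf.\ \cite{PPW}, and for matrices (iii) is an instance of semidefinite duality \cite{BV}, \cite{Peaks}. That scalar kernels suffice in (iv) reflects the fact that continuous nests absorb multiplicity \cite{And}. The use of Gaussian vectors goes back to \cite{Kw}.

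\subsection{Examples and applications}
Kwapie\'n's theorem allows smoothness and convexity to come from different equivalent norms, and for a space alone two such norms can be merged; see \cite{FHBL} for general power types. In the presence of a semigroup they cannot.

\begin{theorem}\label{examples}
\leavevmode
\begin{enumerate}
\item[(i)] There is a nilpotent $C_0$-semigroup $\cT\notin\SQC(H)$ which is contractive in an equivalent $2$-uniformly smooth norm, and also in an equivalent $2$-uniformly convex norm.
\item[(ii)] There are a self-adjoint contraction $C_0$-semigroup $\cS$ and a $C_0$-semigroup $\cT\notin\SQC(H)$ such that $\|T(t)-S(t)\|_p\to0$ as $t\to0$, for every $p>1$.
\end{enumerate}
\end{theorem}

Thus neither inequality in \eqref{levi} can be dropped, even for $V$ comparable to $\|\cdot\|^2$, and the two must hold for the same function. The trace class cannot be enlarged in the Schatten scale.

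The criteria also give a short proof of the main theorem of \cite{OT} (Corollary \ref{glue}) and tests for exact observability (Corollary \ref{local}). In Section \ref{two} we show that individual similarity constants do not control joint similarity when there are two parameters.

\section{Preliminaries and notation}

Scalars are complex. An \emph{evolution family} over $J\subset\RR$ on a Banach space $X$ is a family $\cU=(U(t,s))_{s\le t}$ of bounded operators with $U(t,t)=I$ and $U(t,r)U(r,s)=U(t,s)$. No continuity is assumed. Let $\cC(\cU)\in[1,\infty]$ be the infimum of those $K$ for which there are Hilbertian norms $|\cdot|_t$ with
\begin{equation}\label{norms}
\|x\|\le|x|_t\le K\|x\|,\qquad |U(t,s)x|_t\le|x|_s .
\end{equation}
The families of Hermitian forms obeying the first pair of inequalities are compact under pointwise convergence. Hence a finite infimum is attained, and $\cC(\cU)=\sup_F\cC(\cU|_F)$, where $F$ runs over the finite subsets of $J$.

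We regard a semigroup as the family $T(t-s)$ over $\RR_+$, and an operator as the family $T^{t-s}$ over $\ZZ_+$. This agrees with the usual similarity constants. Indeed, applying an invariant mean to $t\mapsto|x|_t^2$ produces a single norm satisfying \eqref{norms}.

A \emph{causal matrix} is a finite scalar matrix $a=(a_{ij})$, together with times $t_i,s_j\in J$, such that $a_{ij}=0$ unless $s_j\le t_i$. Times may repeat. We write $a\circ\cU=(a_{ij}U(t_i,s_j))$, acting between $\ell^2$-sums. The following form of the dilation theorem is standard.

\begin{lemma}\label{dil}
Let $U(t,s):H_s\to H_t$, $1\le s\le t\le n$, be an evolution family of contractions between Hilbert spaces. Let $Q_t$ and $P_t$ be the projections of $\bigoplus_lH_l$ onto the coordinates $l\ge t$ and $l\le t$. There are isometries $\cO_t=Q_t\cO_t$ from $H_t$, and coisometries $\cR_t=\cR_tP_t$ onto $H_t$, such that
\[
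\cO_tU(t,s)=Q_t\cO_s,\qquad U(t,s)\cR_s=\cR_tP_s .
\]
Moreover, $\|a\circ\cU\|\le\|a\|$ for every causal matrix $a$.
\end{lemma}

\begin{proof}
Put $\cO_tx=(\Delta_lU(l,t)x)_{l\ge t}$, where $\Delta_n=I$ and $\Delta_l=(I-U(l+1,l)^*U(l+1,l))^{1/2}$ for $l<n$. The same construction for the adjoints, with time reversed, gives $\cR_t^*$. Since $U(t,s)=\cO_t^*\cO_s$, we have $a\circ\cU=\diag(\cO_{t_i}^*)(a\otimes I)\diag(\cO_{s_j})$.
\end{proof}

For a finite list $\bx=(x_j)$ in $X$ put $\|\bx\|^2=\sum\|x_j\|^2$ and $[\bx]=\sum x_j\otimes\bar x_j\in X\otimes\bar X$. Let $g(\bx)=\sum g_jx_j$, where the $g_j$ are independent standard complex Gaussian variables.

If $[\bx]=[\by]$, then $\sum|\varphi(x_j)|^2=\sum|\varphi(y_i)|^2$ for every functional $\varphi$. This has two consequences. The vectors $g(\bx)$ and $g(\by)$ have the same distribution. Also $y_i=\sum_jw_{ij}x_j$ for a contractive scalar matrix $w$, obtained by extending the isometry $(\varphi(x_j))\mapsto(\varphi(y_i))$ by zero.

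\section{Similarity by duality}

\subsection{Balances}
Let $\tau_1<\dots<\tau_n$ be in $J$, and put $U_k=U(\tau_k,\tau_{k-1})$. A \emph{balance} is a collection of finite lists $\bx_k,\by_k,\bv_k$ such that
\begin{equation}\label{bal}
[U_k\bv_{k-1}]+[\bx_k]=[\bv_k]+[\by_k],\qquad 1\le k\le n,
\end{equation}
where $\bv_0$ and $\bv_n$ are empty. One may think of $\bx_k$ as noise added at time $\tau_k$, and of $\by_k$ as noise removed.

\begin{proposition}\label{duality}
For an evolution family $\cU$ on a Banach space $X$ and $K\ge1$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cC(\cU)\le K$.
\item[(ii)] $\|a\circ\cU\|\le K\|a\|$ for every causal matrix $a$.
\item[(iii)] $\sum_k\|\by_k\|^2\le K^2\sum_k\|\bx_k\|^2$ for every balance.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\implies$(ii): Apply Lemma \ref{dil} in the norms \eqref{norms}.

(ii)$\implies$(iii): By \eqref{bal} there are contractive matrices $w_k$ with $(\bv_k,\by_k)=w_k(U_k\bv_{k-1},\bx_k)$. Consider the scalar recursion $(\omega_k,\eta_k)=w_k(\omega_{k-1},\xi_k)$, with $\omega_0$ empty. Summing the inequalities $|\omega_k|^2+|\eta_k|^2\le|\omega_{k-1}|^2+|\xi_k|^2$, we see that $(\xi_k)\mapsto(\eta_k)$ is a causal matrix $a$ with $\|a\|\le1$. Scalar matrices commute with the action of $U_k$ on lists, so $(\by_k)=(a\circ\cU)(\bx_k)$.

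(iii)$\implies$(i): We may assume that $J=\{\tau_1,\dots,\tau_n\}$. Let $W$ be the real span of the tensors $x\otimes\bar x$. For $z\in W^n$ put
\[
p(z)=\inf\sum_k\big(K^2\|\bx_k\|^2-\|\by_k\|^2\big),
\]
the infimum being over all representations $z_k=[U_k\bv_{k-1}]+[\bx_k]-[\bv_k]-[\by_k]$ with $\bv_0,\bv_n$ empty. Lists can be concatenated and scaled, and $p(0)\ge0$ by (iii). Hence $p$ is finite and sublinear.

Choose a real linear functional $q\le p$. Its components are Hermitian forms $q_k$ on $X$. Testing on representations which contain a single vector gives
\[
q_k(x)\le K^2\|x\|^2,\qquad -q_k(y)\le-\|y\|^2,\qquad q_{k+1}(U_{k+1}v)-q_k(v)\le0 .
\]
This is \eqref{norms}.
\end{proof}

\begin{corollary}\label{glue}
Let $\cT$ be a $C_0$-semigroup on $H$, let $\tau>0$, and put $M=\sup_{t\le\tau}\|T(t)\|$. Then
\[
\cC(\cT)\le\cC(\cT|_{[0,\tau)})+2M^2\,\cC(T(\tau)).
\]
Moreover, $\cT\in\SQC(H)$ if and only if $\cC(\cT|_{[0,\tau)})<\infty$.
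\end{corollary}

\begin{proof}
Split a causal matrix as $a=a'+a''$, where $a'$ keeps the entries with $\lfloor t_i/\tau\rfloor=\lfloor s_j/\tau\rfloor$. Then $a'$ is a direct sum of submatrices of $a$. So $\|a'\|\le\|a\|$, $\|a''\|\le2\|a\|$, and $\|a'\circ\cT\|\le\cC(\cT|_{[0,\tau)})\|a\|$.

The matrix $a''$ is causal for the times $t_i'=\tau\lfloor t_i/\tau\rfloor$ and $s_j'=\tau\lfloor s_j/\tau\rfloor+\tau$. On its support,
\[
T(t_i-s_j)=T(t_i-t_i')\,T(t_i'-s_j')\,T(s_j'-s_j).
\]
Hence $\|a''\circ\cT\|\le2M^2\cC(T(\tau))\|a\|$, and Proposition \ref{duality} gives the estimate.

If $e_{-\lambda}\cT$ is contractive in $|\cdot|$ and $\lambda\ge0$, the norms $e^{\lambda(\tau-t)}|\cdot|$ show that $\cC(\cT|_{[0,\tau)})<\infty$. For the converse, apply the estimate to $e_{-\lambda}\cT$, with $\lambda\ge0$ so large that $\|e^{-\lambda\tau}T(\tau)\|\le1$.
\end{proof}

This recovers \cite[Theorem 1.4]{OT}.

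\subsection{The generator and Volterra kernels}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\iff${\rm(iii)}]
Let $\Gamma$ be the convex cone of operators $Z=\sum(Eh_j\otimes h_j+h_j\otimes Eh_j)$. Inequality \eqref{LP} says that $\tr Z_+\le K^2\tr Z_-$ on $\Gamma$. Condition (i) says that there is $P$ with $I\le P\le K^2I$ and $\re\langle PEh,h\rangle\le0$ on $\dom(E)$, that is, $\tr PZ\le0$ on $\Gamma$. Given such a $P$,
\[
\tr Z_+\le\tr PZ_+\le\tr PZ_-\le K^2\tr Z_- .
\]

Conversely, $\pi(Y)=K^2\tr Y_+-\tr Y_-$ is sublinear on the self-adjoint operators of finite rank, and (iii) gives $\pi(-Z)\ge0$ on $\Gamma$. So $p(Y)=\inf_{Z\in\Gamma}\pi(Y-Z)$ is finite and sublinear. A linear functional $q\le p$ is non-positive on $\Gamma$ and satisfies $\|h\|^2\le q(h\otimes h)\le K^2\|h\|^2$. Thus $q(Y)=\tr PY$ with $P$ as required.
\end{proof}

The construction of $P$ does not use the semigroup. So the Lumer--Phillips theorem yields a generation result.

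\begin{corollary}
Let $E$ be densely defined in $H$. Then $E$ is closable and its closure generates a semigroup in $\SC(H)$ if and only if \eqref{LP} holds for some $K$ and $\lambda-E$ has dense range for some $\lambda>0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\iff${\rm(iv)}]
Assume (i). Sz.-Nagy's dilation theorem gives a unitary $C_0$-group $(W(t))$ and operators $A,B$ with $\|A\|\|B\|\le K$ and $T(t-s)=AW(t)W(-s)B$. So $\mathcal I_k^{\cT}$ factors through $\mathcal I_k\otimes I$, and (iv) follows.

Assume (iv), and let $a$ be causal. For $\varepsilon>0$ choose continuous functions $\phi_j,\psi_i\ge0$ of norm one in $L^2$. We require the $\phi_j$ to have disjoint supports in $(s_j,s_j+\varepsilon)$, and the $\psi_i$ to have disjoint supports in $(t_i+\varepsilon,t_i+2\varepsilon)$. Then $k(t,s)=\sum a_{ij}\psi_i(t)\phi_j(s)$ is a kernel as in (iv), and $\|\mathcal I_k\|=\|a\|$. By strong continuity,
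\[
\Big\langle\mathcal I^{\cT}_k\sum_j\phi_jx_j,\sum_i\psi_iy_i\Big\rangle\longrightarrow\sum_{i,j}a_{ij}\langle T(t_i-s_j)x_j,y_i\rangle,\qquad\varepsilon\to0 .
\]
Hence $\|a\circ\cT\|\le K\|a\|$, and Proposition \ref{duality} applies.
\end{proof}

\section{From regular Lyapunov functions to quadratic ones}

\begin{proposition}\label{gauss}
Let $\cU$ be an evolution family on a Banach space $X$, and let $0<\alpha\le\beta$. Suppose that continuous functions $V_t:X\to[0,\infty)$ satisfy $V_t(U(t,s)x)\le V_s(x)$ and
\begin{equation}\label{circle}
\alpha\|y\|^2\le\frac1{2\pi}\int_0^{2\pi}V_t(x+e^{i\theta}y)\,d\theta-V_t(x)\le\beta\|y\|^2
\end{equation}
for all $s\le t$ and $x,y\in X$. Then $\cC(\cU)\le\sqrt{\beta/\alpha}$.
\end{proposition}

\begin{proof}
Fix a balance, and put $\Phi_k(\bv)=\EE V_{\tau_k}(g(\bv))$. This depends only on $[\bv]$. A standard complex Gaussian variable is rotation invariant and has second moment one. Adding one vector at a time and using \eqref{circle}, we find that $\Phi_k$ is finite and that
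\[
\alpha\|\by\|^2\le\Phi_k(\bv,\by)-\Phi_k(\bv)\le\beta\|\by\|^2
\]
for all lists $\bv,\by$. Hence, by \eqref{bal},
\[
\Phi_k(\bv_k)+\alpha\|\by_k\|^2\le\Phi_k(\bv_k,\by_k)=\Phi_k(U_k\bv_{k-1},\bx_k)\le\Phi_k(U_k\bv_{k-1})+\beta\|\bx_k\|^2 .
\]
The term $\Phi_k(U_k\bv_{k-1})$ is at most $\Phi_{k-1}(\bv_{k-1})$ for $k\ge2$, and equals $V_{\tau_1}(0)$ for $k=1$. Summing, we get
\[
\alpha\sum\|\by_k\|^2\le\beta\sum\|\bx_k\|^2+V_{\tau_1}(0).
\]
Multiplying all vectors by a large number removes the last term. Now apply Proposition \ref{duality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)}$\iff${\rm(ii)}, and of Theorem \ref{kwapien}]
If (i) holds, take $V=|\cdot|^2$. The converse is Proposition \ref{gauss}. For Theorem \ref{kwapien}, replace $y$ by $e^{i\theta}y$ in \eqref{reg} and average over $\theta$. This gives \eqref{circle} for $V_t=\|\cdot\|^2$. The polynomial estimate is von Neumann's inequality in the new norm.
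\end{proof}

For example, let $\varphi:\mathbb C\to[0,\infty)$ be a $C^2$ function with $\varphi(z)\le C|z|^2$, whose Laplacian lies between two positive constants. Then every linear $C_0$-semigroup on $L^2(\mu)$ which does not increase $\int\varphi(f)\,d\mu$ is similar to a contraction semigroup.

\begin{corollary}\label{local}
For a $C_0$-semigroup $\cT$ on $H$ with generator $E$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cT\in\SQC(H)$.
\item[(ii)] For some $\lambda\ge0$ and $K\ge1$, a continuous $V\ge0$ satisfies \eqref{levi} and $V(T(t)h)\le e^{\lambda t}V(h)$ for all $t\ge0$, $h\in H$.
\item[(iii)] For some $\lambda$ and $K$, the operator $E-\lambda$ satisfies \eqref{LP}.
\item[(iv)] For some $K$, the estimate of Theorem \ref{main}(iv) holds for kernels supported in $(0,1)^2$.
\item[(v)] $\cT$ is exactly observable in finite time by some admissible observation operator.
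\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main}, applied to $e_{-\lambda}\cT$, shows that (i) is equivalent to (iii) and implies (ii) and (iv). Under (ii), Proposition \ref{gauss} with $V_t=e^{-\lambda t}V$ gives $\cC(\cT|_{[0,1)})<\infty$. Under (iv), the same follows from the proof of Theorem \ref{main}. In both cases Corollary \ref{glue} gives (i). The equivalence of (i) and (v) is proved in \cite[Section 8.3]{OT}.
\end{proof}

\section{Trace class perturbations}

\subsection{A Hardy inequality}
The next lemma is an operator version of Muckenhoupt's criterion \cite{Muck}, which treats corners of rank one. For Toeplitz matrices it corresponds to the boundedness of analytic symbols of trace class Hankel operators \cite{Pel}.

\begin{lemma}\label{hardy}
Let $Z=(Z_{kl})_{0\le l<k\le q}$ be a strictly lower triangular operator matrix between orthogonal sums of Hilbert spaces. If its corners $Z^{(p)}=(Z_{kl})_{l<p\le k}$ satisfy $\|Z^{(p)}\|_1\le1$ for $1\le p\le q$, then $\|Z\|\le6\pi$.
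\end{lemma}

\begin{proof}
Let $x=(x_l)$ and $y=(y_k)$ be unit vectors. Put $\mu_p=\|x_{p-1}\|^2+\|y_p\|^2+1/q$ and $\mu_{l,k}=\mu_{l+1}+\dots+\mu_k$. Then $\sum\mu_p\le3$, and
\[
\langle Zx,y\rangle=\sum_{p=1}^q\mu_p\tr(Z^{(p)}\Sigma_p),\qquad\text{where}\quad\Sigma_p=\Big(\frac{x_l\otimes y_k}{\mu_{l,k}}\Big)_{l<p\le k}.
\]
It suffices to prove that $\|\Sigma_p\|\le2\pi$. This norm is at most that of the scalar matrix $(\sqrt{\mu_{l+1}\mu_k}/\mu_{l,k})_{l<p\le k}$.

Place consecutive intervals $A_1,\dots,A_q$ of lengths $\mu_1,\dots,\mu_q$ on the line, with $A_p$ centred at $0$. By Hilbert's inequality, the kernel $1/(v-u)$ has norm $\pi$ from $L^2(-\infty,0)$ to $L^2(0,\infty)$. Its matrix element between the normalized indicators of the left half of $A_{l+1}$ and the right half of $A_k$ is at least $\sqrt{\mu_{l+1}\mu_k}/(2\mu_{l,k})$. The claim follows.
\end{proof}

\subsection{Derivations with values in the trace class}

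\begin{proposition}\label{deriv}
Let $\cU$ and $\cU'$ be evolution families of contractions over $\{1,\dots,n\}$, on Hilbert spaces $H_t$ and $H_t'$. Let $D(t,s):H_s'\to H_t$ satisfy $\|D(t,s)\|_1\le1$ and
\begin{equation}\label{leibniz}
D(t,s)=U(t,r)D(r,s)+D(t,r)U'(r,s),\qquad s\le r\le t .
\end{equation}
Then $\|a\circ D\|\le192\pi\|a\|$ for every causal matrix $a$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a choice of base points.}
Take $\cO_t$ for $\cU$ and $\cR_s$ for $\cU'$ from Lemma \ref{dil}, and set $X(t,s)=\cO_tD(t,s)\cR_s$. This is an operator matrix supported in the rows $i\ge t$ and the columns $j\le s$. It satisfies $\|X(t,s)\|_1\le1$ and $X(t,s)=Q_tX(r,s)+X(t,r)P_s$. So, with $Y_{ij}(t)=X_{ij}(t,j)$,
\[
X_{ij}(t,s)=Y_{ij}(t)-Y_{ij}(s),\qquad j\le s\le t\le i .
\]

Given integers $m_{ij}\in[j,i]$, define a matrix $Z(t)$ by
\[
Z_{ij}(t)=Y_{ij}(t)-Y_{ij}(m_{ij})\quad\text{for } j\le t\le i,
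\]
and by zero otherwise. Then $X(t,s)=Z(t)P_s-Q_tZ(s)$, whence
\[
D(t,s)=\cO_t^*Z(t)\cR_s^*-\cO_t^*Z(s)\cR_s^* .
\]
Each of the two terms is a function of $t$ times a function of $s$. Therefore $\|a\circ D\|\le2\|a\|\max_t\|Z(t)\|$. We will choose the $m_{ij}$ so that $\|Z(t)\|\le96\pi$ for all $t$.

\emph{Step 2: the bisection.}
We build a tree of integer intervals with root $[1,n]$. In an interval $I=[\alpha,\beta]$ we choose a point $m$ and set $m_{ij}=m$ whenever $\alpha\le j\le m\le i\le\beta$. The children of $I$ are those of $[\alpha,m-1]$ and $[m+1,\beta]$ which are non-empty. In this way each $m_{ij}$ is defined exactly once. When $I$ is reached, $m_{ij}$ is already known if exactly one of $i,j$ lies in $I$.

Write $Z[A,B]$ for the submatrix with rows in $A$ and columns in $B$. The matrices
\[
L(I)=Z(\alpha)\big[I,[1,\alpha)\big],\qquad L'(I)=Z(\beta)\big[(\beta,n],I\big]
\]
are thus determined before $m$ is chosen. Put $\ell(I)=\|L(I)\|_1+\|L'(I)\|_1$; this vanishes at the root. For $t\in I$,
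\begin{equation}\label{inside}
\begin{aligned}
Z(t)&=L(I)+X(t,\alpha)&&\text{on } [t,\beta]\times[1,\alpha),\\
Z(t)&=L'(I)-X(\beta,t)&&\text{on } (\beta,n]\times[\alpha,t].
\end{aligned}
\end{equation}

To choose $m$, take Schmidt expansions $L(I)=\sum\sigma_re_r\otimes f_r$ and $L'(I)=\sum\sigma_r'e_r'\otimes f_r'$. Define a measure on $I$ by
\[
\mu(A)=\sum\sigma_r\|1_Ae_r\|^2+\sum\sigma_r'\|1_Af_r'\|^2,
\]
where $1_A$ is the projection onto the coordinates in $A$. Its total mass is $\ell(I)$. By the Cauchy--Schwarz inequality,
\[
\|1_AL(I)\|_1+\|L'(I)1_A\|_1\le\big(\ell(I)\mu(A)\big)^{1/2}.
\]
Let $m$ be a median of $\mu$, so that each child has measure at most $\ell(I)/2$.

Consider the right child $I'=[m+1,\beta]$. We have $L'(I')=L'(I)1_{I'}$. On the columns $j<\alpha$, the matrix $L(I')$ is a submatrix of $L(I)+X(m+1,\alpha)$, by \eqref{inside}. On the columns $\alpha\le j\le m$ it is a submatrix of $X(m+1,m)$, because $m_{ij}=m$ there. Hence $\ell(I')\le\ell(I)/\sqrt2+2$. The left child is symmetric. By induction, $\ell(I)\le7$ throughout the tree.

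\emph{Step 3: the estimate along a branch.}
Fix $t$. Let $I_0\supset\dots\supset I_q$, $I_p=[\alpha_p,\beta_p]$, be the intervals of the tree containing $t$. Thus $t$ is the point chosen in $I_q$. Group the rows $i\ge t$ and the columns $j\le t$ according to the depth $\delta(i)=\max\{p:i\in I_p\}$.

The diagonal blocks of $Z(t)$ vanish. Indeed, for $p<q$ the set $I_p\setminus I_{p+1}$ lies strictly on one side of $t$, while in the block $p=q$ we have $m_{ij}=t$.

The $p$-th corner of the part of $Z(t)$ where $\delta(i)>\delta(j)$ is $Z(t)\big[[t,\beta_p],[1,\alpha_p)\big]$. By \eqref{inside} its trace norm is at most $8$. Lemma \ref{hardy} bounds the norm of this part by $48\pi$. The same argument applies to the adjoint of the part where $\delta(i)<\delta(j)$. So $\|Z(t)\|\le96\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
(iii): After renorming, $\cS_1$ and $\cS_2$ are contractive. The family $D(t-s)$ satisfies \eqref{leibniz}. Apply Lemma \ref{dil} to the diagonal entries and Proposition \ref{deriv} to the corner, and use Proposition \ref{duality}.

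(ii): Let $F\subset\RR_+$ be finite, and put $K=\cC(\cT|_F)$. This number is finite, as one sees by taking rapidly decreasing multiples of the original norm. Choose norms $|\cdot|_t$ as in \eqref{norms}, and regard $D(t,s)=T(t-s)-S(t-s)$ as an operator from $(H,\|\cdot\|)$ to $(H,|\cdot|_t)$. Its trace norm is at most $K\kappa$, and
\[
D(t,s)=T(t-r)D(r,s)+D(t,r)S(r-s).
\]
Lemma \ref{dil} and Proposition \ref{deriv} give $\|a\circ\cT\|\le(1+cK\kappa)\|a\|$ for causal matrices over $F$. By Proposition \ref{duality}, $K\le1+cK\kappa$. Hence $K\le(1-c\kappa)^{-1}$, whatever $F$ is.

(i): After rescaling both semigroups and renorming, $\cS$ is contractive. Choose $\tau>0$ such that $\|T(t)-S(t)\|_1\le1/(2c)$ for $t<\tau$. The proof of (ii), with $F\subset[0,\tau)$, gives $\cC(\cT|_{[0,\tau)})\le2$. Now use Corollary \ref{glue}.
\end{proof}

\section{Limits of the criteria}

\subsection{Two separate norms}
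We use a dyadic variant of the Foguel--Packel construction. Fix $n\ge2$, and put $N=2^n$, $\Omega=\{0,\dots,N-1\}$ and $\epsilon=n^{-3/8}$. In this subsection $I$ denotes a dyadic interval in $\Omega$ with $|I|\ge2$, and $I_-,I_+$ are its left and right halves. Let $X_I$ be the partial isometry of $\ell^2(\Omega)$ which translates $\ell^2(I_-)$ onto $\ell^2(I_+)$.

Each $m\in\{1,\dots,N-1\}$ equals $\min I_+$ for exactly one $I=I(m)$. Let $Q_m$ be the projection onto the coordinates $i\ge m$, and put $Q_m^\perp=1-Q_m$. On $H_n=\ell^2(\Omega)\oplus\ell^2(\Omega)$ define
\[
U_m(v,w)=(Q_mv+\epsilon X_{I(m)}w,\ Q_m^\perp w),\qquad U(t,s)=U_t\cdots U_{s+1}.
\]
This is an evolution family $\cU_n$ over $\Omega$. For $s<m\le t$, the operator $Q_tX_{I(m)}Q_{s+1}^\perp$ vanishes unless $s\in I(m)_-$ and $t\in I(m)_+$. So, if $I(s,t)$ is the smallest dyadic interval containing $s<t$, then
\begin{equation}\label{Uts}
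U(t,s)(v,w)=\big(Q_tv+\epsilon Q_tX_{I(s,t)}Q_{s+1}^\perp w,\ Q_{s+1}^\perp w\big).
\end{equation}
In particular $\|U(t,s)\|\le2$. The next argument is modelled on \cite[Section 7.1]{OT}.

\begin{lemma}\label{lower}
$\cC(\cU_n)\ge n^{1/8}/4$.
\end{lemma}

\begin{proof}
Assume \eqref{norms}. For $i\le N-2$, the Hermitian form $d_i(x)=|x|_i^2-|U_{i+1}x|_{i+1}^2$ satisfies $0\le d_i(x)\le K^2\|x\|^2$. Also $d_i(e_i,0)\ge1$, since $U_{i+1}(e_i,0)=0$.

Let $B_i$ be the set of integers obtained from $i$ by changing one binary digit $1$ to $0$. Put $b_i=|B_i|$ and $\Sigma_i=\sum_{j\in B_i}d_i(\epsilon e_i,e_j)$. By \eqref{Uts}, $U(i,j)(0,e_j)=(\epsilon e_i,e_j)$ for $j\in B_i$. Telescoping along each of these orbits gives $\sum_i\Sigma_i\le NK^2$.

The triangle inequality for $d_i^{1/2}$ yields
\[
\epsilon b_i\le\sum_{j\in B_i}d_i(\epsilon e_i,e_j)^{1/2}+d_i\Big(0,\sum_{j\in B_i}e_j\Big)^{1/2}\le\sqrt{b_i\Sigma_i}+K\sqrt{b_i}.
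\]
So $\epsilon^2b_i\le2\Sigma_i+2K^2$. Since $\sum_{i\le N-2}b_i=nN/2-n\ge nN/4$, we get $\epsilon^2n\le16K^2$.
\end{proof}

\begin{lemma}\label{doob}
There is an absolute constant $C\ge1$ such that every finitely valued, mean zero martingale difference sequence $(\xi_s)_{s\in\Omega}$ in $H_n$ satisfies
\[
\EE\max_t\Big\|\sum_{s\le t}U(t,s)\xi_s\Big\|^2\le C\sigma^2,\qquad\text{where}\quad\sigma^2=\sum_s\EE\|\xi_s\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\xi_s=(\xi_s',\xi_s'')$. Put $\omega_t=\sum_{s<t}Q_{s+1}^\perp\xi_s''$ and $\zeta_I=X_I\omega_{\min I_+}$. By \eqref{Uts},
\[
\sum_{s\le t}U(t,s)\xi_s=\xi_t+\Big(Q_t\sum_{s<t}\xi_s'+\epsilon Q_tz_t,\ \omega_t\Big),\qquad z_t=\sum_{I:\,t\in I_+}\zeta_I .
\]
In view of Doob's inequality, it remains to show that $\EE\max_t\|z_t\|^2\le C'n^{3/4}\sigma^2$. Set
\[
\eta_I=1_I\sum_{I':\,I\subset I'_+}\zeta_{I'},\qquad B=\max_I\|\eta_I\|,\qquad A^2=\sum_{j\in\Omega}\max_t|\omega_t(j)|^2 .
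\]
Doob's inequality in each coordinate gives $\EE A^2\le4\sigma^2$.

For fixed $t$, there are at most $n$ intervals $I$ with $t\in I_+$. Each lies in the right half of the preceding one, and their left halves are disjoint. Hence $\sum_{I:\,t\in I_+}\|\zeta_I\|^2\le A^2$, and
\begin{equation}\label{zt}
\|z_t\|^2=\sum_{I:\,t\in I_+}\big(\|\zeta_I\|^2+2\re\langle\eta_I,\zeta_I\rangle\big)\le A^2+2\sqrt n\,AB .
\end{equation}

Next, $(\eta_I)_I=\sum_sL_s\xi_s''$, where $L_s$ is the deterministic operator
\[
(L_sw)_I=1_I\sum_{I':\,I\subset I'_+,\ s\in I'_-}X_{I'}Q_{s+1}^\perp w .
\]
The intervals $I'_+$ with $s\in I'_-$ are disjoint, and there are at most $n$ of them. Each point lies in $n$ intervals $I$. Therefore $\|(L_sw)_I\|\le\|w\|$ and $\sum_I\|(L_sw)_I\|^2\le n^2\|w\|^2$. It follows that $L_s$ has norm at most $n^{1/4}$ as a map into $\ell^8(\ell^2)$.

This space is $2$-uniformly smooth, so it has martingale type $2$ \cite{Pi75}. Thus $\EE B^2\le C''n^{1/2}\sigma^2$. Now \eqref{zt} and the Cauchy--Schwarz inequality finish the proof.
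\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(i)]
We adapt Pisier's martingale renorming \cite{Pi75}. For $s\in\Omega$ and $x\in H_n$ put
\[
\phi_s(x)=\sup\EE\Big(\max_{t\ge s}\Big\|U(t,s)x+\sum_{s\le r\le t}U(t,r)\xi_r\Big\|^2-2C\sum_{r\ge s}\|\xi_r\|^2\Big).
\]
The supremum is over all finitely valued, mean zero martingale difference sequences $(\xi_r)_{r\ge s}$. The function $\phi_s$ is convex and satisfies $\phi_s(\lambda x)=|\lambda|^2\phi_s(x)$. By Lemma \ref{doob}, $\|x\|^2\le\phi_s(x)\le8\|x\|^2$. So $\phi_s$ is the square of a norm. Taking $\xi_s=0$ gives $\phi_{s+1}(U_{s+1}x)\le\phi_s(x)$.

Given sequences $\xi^+$ and $\xi^-$ for the points $x+y$ and $x-y$, choose one of them by an independent fair sign, and add $\pm y$ to its first term accordingly. This produces a sequence for $x$, and increases the expected sum of squares by $\|y\|^2$. Hence
\[
\tfrac12\big(\phi_s(x+y)+\phi_s(x-y)\big)\le\phi_s(x)+2C\phi_s(y).
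\]

Let $\rho$ be the reflection $i\mapsto N-1-i$, acting on $\ell^2(\Omega)$, and put $\Theta(v,w)=(\rho w,\rho v)$. We have $\rho Q_m\rho=Q_{N-m}^\perp$ and $\rho X_{I(m)}^*\rho=X_{I(N-m)}$. So $\Theta U_m^*\Theta=U_{N-m}$. Let $\psi_s$ be the square of the norm dual to $(\phi_{N-1-s}\circ\Theta)^{1/2}$. Then
\[
\|x\|^2/8\le\psi_s(x)\le\|x\|^2,\qquad\psi_{s+1}(U_{s+1}x)\le\psi_s(x).
\]
By the duality between smoothness and convexity \cite{BCL},
\[
\tfrac12\big(\psi_s(x+y)+\psi_s(x-y)\big)\ge\psi_s(x)+(2C)^{-1}\psi_s(y).
\]

Define a $C_0$-semigroup $\cT_n$ on $L^2([0,N),H_n)$ by
\[
(T_n(t)f)(r)=U(\lfloor r\rfloor,\lfloor r-t\rfloor)f(r-t)\quad\text{for } r\ge t,
\]
and by zero for $r<t$. It does not increase $\int\phi_{\lfloor r\rfloor}(f(r))\,dr$ or $\int\psi_{\lfloor r\rfloor}(f(r))\,dr$. Restricting a Hilbertian norm to the functions $1_{[m,m+1)}x$ shows that $\cC(\cT_n)\ge\cC(\cU_n)$.

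Finally let $T(t)=\bigoplus_{n\ge2}T_n(2^nt)$. All constants above are independent of $n$, so the $\ell^2$-sums of the two families of norms have the required properties. We have $T(1)=0$, and $\cC(\cT)=\infty$ by Lemma \ref{lower}. By Corollary \ref{glue}, $\cT\notin\SQC(H)$.
\end{proof}

\subsection{Larger Schatten classes}
Here we use commutators with a diagonal semigroup, as in \cite{MY}.

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Let $N$ be even, and let $G$ be the $N\times N$ matrix with $G_{ij}=1/(i-j)$ for $i>j$ and zeros elsewhere. Let $\Pi_k$ be the projection onto the first $k$ coordinates. Up to the order of columns and zero entries, $[G,\Pi_k]$ is a submatrix of the $N\times N$ Hilbert matrix. The latter is positive, with norm at most $\pi$ and trace at most $1+\log N$. So
\[
\|[G,\Pi_k]\|\le\pi,\qquad\|[G,\Pi_k]\|_p\le\pi(1+\log N)^{1/p}.
\]

For $\theta\ge2$ and $0<\epsilon\le1$ put $\Lambda(t)=\diag(e^{-\theta^jt})_{j=1}^N$, $S(t)=\Lambda(t)\oplus\Lambda(t)$, and
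\[
T(t)=RS(t)R^{-1}=\begin{pmatrix}\Lambda(t)&\epsilon[G,\Lambda(t)]\\0&\Lambda(t)\end{pmatrix},\qquad R=\begin{pmatrix}I&\epsilon G\\0&I\end{pmatrix}.
\]
The matrix $e^{\theta t}\Lambda(t)$ is a convex combination of the $\Pi_k$. Hence
\[
\|T(t)\|\le(1+\pi)e^{-2t},\qquad\|T(t)-S(t)\|_p\le\epsilon\pi(1+\log N)^{1/p}.
\]

Suppose that $\cC(\cT)\le K$ along a sequence $\theta\to\infty$. Since $\Lambda(\theta^{-k-1/2})\to\Pi_k$, a limit of the corresponding norms makes all the nested idempotents $R(\Pi_k\oplus\Pi_k)R^{-1}$ contractive, hence orthogonal. With $\Sigma=\diag((-1)^j)$, the operator $R(\Sigma\oplus\Sigma)R^{-1}$ is then unitary in the limit norm. So $K\ge\epsilon\|[G,\Sigma]\|$.

The non-zero entries of $[G,\Sigma]\Sigma$ are $2/(i-j)$, where $i-j$ is positive and odd. Testing on a constant vector gives $\|[G,\Sigma]\|\ge\log N-1$. Thus $\cC(\cT)\ge\epsilon(\log N-2)$ for all large $\theta$.

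Take the direct sum of these examples over $k\ge1$, with $N=2^{2^k}$, $\epsilon=k2^{-k}$ and $\theta$ large. The similarity constants are unbounded and the sum is exponentially stable. So it lies outside $\SQC(H)$, by Corollary \ref{glue}. For each $p>1$ the bounds on the Schatten norms are summable in $k$, and dominated convergence gives $\|T(t)-S(t)\|_p\to0$.
\end{proof}

\subsection{Two parameters}\label{two}
For one parameter, $\cC(\cT)=\sup_t\cC(T(t))$ by \cite[Proposition 6.1]{OT}. Commuting operators similar to contractions need not be jointly so \cite{Pi98}, and the same is true of semigroups \cite{OT2}. In those examples the product is already not similar to a contraction, or to a contraction semigroup. The obstruction can in fact be invisible in every direction.

\begin{proposition}
There is a strongly continuous semigroup $(T(s,t))_{s,t\ge0}$ on a Hilbert space which is not jointly similar to contractions, although its one-parameter subsemigroups have uniformly bounded similarity constants.
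\end{proposition}

\begin{proof}
For an affine function $p$ and $I=[a,b]$ put $\|p\|_I^2=|p(a)|^2+|p(b)|^2$. Let $H$ consist of the functions $f$ on $\{a<b\}$, with values in the affine functions, such that $\iint\|f(a,b)\|^2_{[a,b]}\,da\,db<\infty$. Set $(T(s,t)f)(a,b)=f(a-s,b+t)$. This semigroup is bounded by $\sqrt2$ and strongly continuous.

For $0\le\gamma\le1$, replace $\|p\|^2_{[a,b]}$ by the uniformly equivalent form
\[
|p((1-\gamma)a+\gamma b)|^2+|p(b)-p(a)|^2 .
\]
In the resulting norm, $T(s,t)$ is a contraction whenever $(1-\gamma)s=\gamma t$.

Suppose that all $T(s,t)$ are contractions in a Hilbertian norm with $\|\cdot\|\le|\cdot|\le K\|\cdot\|$. Let $q_I(p)$ be the limit of $\delta^{-2}|1_{(a,b)+[0,\delta]^2}\,p|^2$ along a fixed ultrafilter tending to $\delta=0$. These Hermitian forms satisfy $\|p\|_I^2\le q_I(p)\le K^2\|p\|_I^2$, and $q_J\le q_I$ for $J\subset I$.

Given $\eta>0$, choose $I$ with $q_I(1)\le\inf_Jq_J(1)+\eta^2$. Let $\ell_\xi(x)=x-\xi$, where $\xi\in J\subset I$. The Cauchy--Schwarz inequality for $q_I-q_J$ and for $q_J$ gives
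\[
|q_I(1,\ell_\xi)|\le\eta K|I|+\sqrt2K^2|J| .
\]
Let $|J|\to0$, and take $\xi=a$ and $\xi=b$. Since $\ell_a-\ell_b$ is the constant $|I|$, we obtain $2\le q_I(1)\le2\eta K$. This is false for small $\eta$.
\end{proof}

\section{Final remarks}

Stochastic convolutions with contraction semigroups on $2$-uniformly smooth spaces satisfy a Doob-type maximal inequality \cite{NZ}. By Theorem \ref{examples}(i), this inequality can hold for both $\cT$ and $\cT^*$ without $\cT$ being similar to a quasi-contraction semigroup. So it is essential in Proposition \ref{duality} that noise is added and removed along the same trajectory.

The smallness of $\kappa$ in Theorem \ref{trace}(ii) is used only to absorb the unknown similarity constant, and it is not needed in (iii). We have not been able to decide whether $\sup_t\|T(t)-S(t)\|_1<\infty$ and $\cS\in\SC(H)$ always imply $\cT\in\SC(H)$.

\end{document}
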